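# Powers of nilpotent orbits and the isoclinic Deligne–Simpson problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a nilpotent orbit $\mathcal O$ of a complex simple Lie algebra, we define an orbit $\mathcal O^{[n]}$ from the degree $2n$ part of the Dynkin grading. In type $A$ it is the orbit of the $n$-th matrix power. We prove that this operation solves the isoclinic Deligne–Simpson problem in closed form, for every simple group and every slope: the smallest residue at slope $n/m$ is the $n$-th power of the smallest residue at slope $1/m$. For simply laced groups, we also show that every solvable problem of slope less than $1$ has a solution $\mathrm d+(A+Bt)\,\mathrm dt/t$ on the trivial bundle.

## 1. Introduction

Let $G$ be a complex simple group of adjoint type, with Lie algebra $\mathfrak g$, root system $R$ and Weyl group $W$. We order nilpotent orbits by inclusion of closures. For an adjoint orbit $\mathcal C\subset\mathfrak g$, let $\mathcal C^{\rm nil}$ be the largest nilpotent orbit in $\overline{\mathbb C^\times\mathcal C}$.

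A $G$-connection on $\mathbb P^1\setminus\{0,\infty\}$ is *isoclinic of slope $\nu>0$* at $\infty$ if, on a ramified cover of the formal punctured disc, it is gauge equivalent to
$$\mathrm d+\big(t^\nu X+\text{lower powers of }t\big)\frac{\mathrm dt}{t}$$
with $X$ regular semisimple. Write $\nu=n/m$ in lowest terms. Then $m$ is a regular number of $W$ in the sense of Springer [Spr74], and we denote by $w_m$ a regular element of order $m$. The isoclinic Deligne–Simpson problem is the following.

> $DS(\nu,\mathcal C)$: Is there a $G$-connection on $\mathbb P^1\setminus\{0,\infty\}$ that is isoclinic of slope $\nu$ at $\infty$ and has a regular singularity with residue in $\mathcal C$ at $0$?

For general linear groups and maximally ramified singularities, the problem was studied by Kulkarni–Livesay–Matherne–Nguyen–Sage [KLMNS22], who work on the trivial bundle. For general $G$, Jakob–Yun [JY] gave criteria in terms of affine Springer fibers and rational Cherednik algebras. They obtained complete answers for classical groups, and for all groups when $m$ is the Coxeter number. More recently, Kamgarpour–Whitbread [KW] treated exceptional groups by counting points on braid varieties over finite fields.

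These answers are given type by type. A uniform answer is available for $n=1$. By Yun [Yun21, Yun25], the smallest nilpotent residue is then
$$\mathcal O_m:=\Phi(w_m),$$
where $\Phi$ is Lusztig's map from conjugacy classes of $W$ to nilpotent orbits [Lus11]. To our knowledge, no formula covering all slopes has been given. Finding one is the aim of this paper.

### 1.1. Main results

Let $\mathcal O$ be a nilpotent orbit. Choose $e\in\mathcal O$, a Levi subalgebra $\mathfrak m$ in which $e$ is distinguished, and an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak m$. We let $\mathcal O^{[n]}$ be the orbit of a generic element of the $1$-eigenspace of $\operatorname{ad}(h/2n)$ on $\mathfrak m$. Our first result combines Propositions 3.1, 5.1 and 5.3.

**Theorem 1.1.** *Let $m$ be a regular number and let $n\geq1$ be prime to $m$. Then $DS(n/m,\mathcal C)$ is solvable if and only if*
$$\mathcal C^{\rm nil}\geq(\mathcal O_m)^{[n]}.$$

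The orbits for exceptional $G$ are listed in Appendix A. What we claim as new is the formula and its proof, which needs no computer. We claim no priority for the individual orbits.

Our second result, proved in §6.1, puts the solutions in a normal form.

**Theorem 1.2.** *Assume that $G$ is simply laced and $\nu<1$. If $DS(\nu,\mathcal C)$ is solvable, then it has a solution on the trivial bundle of the form*
$$\mathrm d+(A+Bt)\frac{\mathrm dt}{t},\qquad A\in\mathcal C,\quad B\text{ nilpotent}.$$

The main step for both results is Theorem 4.3. Following Yun [Yun21], we look for minimal residues among the points of an affine Springer fiber that are fixed by the connected centralizer. In the basic representation of the affine Lie algebra, these points give vacuum vectors for a Heisenberg subalgebra. At level one all such vectors have the same energy, and this locates the points.

In type $E$, the answer is also related to the covering Barbasch–Vogan duality of Gao–Liu–Lo–Shahidi [GLLS]; see §6.2.

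## 2. Powers of nilpotent orbits

### 2.1. Definition of $\mathcal O^{[n]}$

Let $e,h,\mathfrak m$ be as in §1.1, and write $\mathfrak m(h,k)$ for the $k$-eigenspace of $\operatorname{ad}h$ on $\mathfrak m$. The connected group with Lie algebra $\mathfrak m(h,0)$ has finitely many orbits on $\mathfrak m(h,2n)$, so one of them is dense.

**Definition 2.1.** We denote by $\mathcal O^{[n]}$ the $G$-orbit containing this dense orbit. Thus $x\in\mathfrak m(h,2n)$ lies in $\mathcal O^{[n]}$ whenever $[\mathfrak m(h,0),x]=\mathfrak m(h,2n)$.

The choices are unique up to conjugacy, and $\mathcal O^{[1]}=\mathcal O$.

For a nilpotent matrix $e\in\mathfrak{gl}(V)$, every power of $e^n$ has maximal rank between the eigenspaces of $h$. Hence $e^n$ lies in the dense orbit of $\mathfrak{gl}(V)(h,2n)$. Taking fixed points of an involution gives the same statement in $\mathfrak{so}(V)$ and $\mathfrak{sp}(V)$ for odd $n$. On partitions, passing to $e^n$ splits each part into $n$ parts that are as equal as possible.

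### 2.2. Explicating $\mathcal O_m$

We recall the values of $\Phi(w_m)$ from [Lus11]. For exceptional $G$ they appear in Appendix A.

Let $G$ be classical with standard representation $V$, and assume $m>2$. Write $\dim V=\ell m+z$, where $z$ is the multiplicity of the eigenvalue $0$ of a regular eigenvector of $w_m$. Then $z\leq2$, and
$$\mathcal O_m=\begin{cases}(m+1,\,m^{\ell-1},\,1^{z-1})&V\text{ orthogonal},\ m\text{ even},\ \ell\text{ odd},\\ (m+1,\,m^{\ell-2},\,m-1,\,1^z)&V\text{ orthogonal},\ m\text{ even},\ \ell\text{ even},\\ (m^\ell,\,1^z)&\text{otherwise.}\end{cases}$$

In every type and for every $m$, the eigenvalues of $\operatorname{ad}h$ on the Levi subalgebra $\mathfrak m$ attached to $\mathcal O_m$ are at most $2m-2$. So $(\mathcal O_m)^{[n]}=0$ for $n\geq m$.

### 2.3. Reduction types

Put $K=\mathbb C((t))$. An element $\psi\in\mathfrak g(K)$ is *homogeneous of slope $\nu$* if it is conjugate over $\overline K$ to $t^\nu X$ with $X\in\mathfrak g$ regular semisimple. A *reduction* of $\psi$ is the value at $t=0$ of a $G(K)$-conjugate of $\psi$ lying in $\mathfrak g[[t]]$. Reductions are nilpotent, and we write $RT(\psi)$ for the set of their orbits.

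We use the following two theorems.

**Theorem 2.2** ([JY]). *Let $\psi$ be any homogeneous element of slope $\nu$. Then $DS(\nu,\mathcal C)$ is solvable if and only if $\mathcal C^{\rm nil}\geq\mathcal O$ for some $\mathcal O\in RT(\psi)$.*

**Theorem 2.3** ([Yun21, Yun25]). *If $\psi$ is homogeneous of slope $1/m$, then $\mathcal O_m$ is the least element of $RT(\psi)$.*

If $\nu\geq1$, then $t^{-1}\psi$ is conjugate into $\mathfrak g[[t]]$, so $0\in RT(\psi)$. Theorem 1.1 therefore holds for $n\geq m$, and it holds for $n=1$ by Theorem 2.3. For $1<n<m$, it suffices to prove two statements.

- **(U)** Some homogeneous element of slope $n/m$ has a reduction in the closure of $(\mathcal O_m)^{[n]}$.
- **(L)** For some homogeneous $\psi$ of slope $n/m$, every orbit in $RT(\psi)$ is $\geq(\mathcal O_m)^{[n]}$.

We need two further standard facts.

First, let $S$ be a maximal $K$-torus in a connected reductive complex group $M$. Then $S(K)$ permutes the components of the affine Grassmannian $\mathrm{Gr}_M$ transitively, by surjectivity of the Kottwitz map [PR08, §5]. In particular, $RT(\psi)$ does not change if $G$ is replaced by an isogenous group.

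Second, the Springer fiber of a reduction embeds in the affine Springer fiber of $\psi$. Let $f_m$ be the dimension of the fixed space of $w_m$. The dimension formula of [KL88, Bez96] gives
$$\dim\mathcal O\geq\dim\mathfrak g-\nu|R|-f_m\qquad\text{for }\mathcal O\in RT(\psi).\tag{2.1}$$

## 3. The minimal orbit for classical $G$

The minimal orbits in this section were determined in [JY]. We give a short argument that identifies them with $(\mathcal O_m)^{[n]}$.

**Proposition 3.1.** *Theorem 1.1 holds for classical $G$.*

*Proof.* Let $1<n<m$. Put $\epsilon=1$ in the first case of §2.2, and $\epsilon=0$ otherwise.

If $m$ is odd, the Levi subalgebra attached to $\mathcal O_m$ has only general linear factors. If $m$ is even, then $n$ is odd. In both cases §2.1 shows that $(\mathcal O_m)^{[n]}$ has the Jordan type of $e^n$ for $e\in\mathcal O_m$.

Since $n\nmid m$, this type consists of $\ell n$ nearly equal parts with sum $\ell m+\epsilon$, together with $z-\epsilon$ parts equal to $1$. In type $D$ it is not very even. For $k\geq 1$, the $k$-th power of an element of this type has rank
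$$\max(0,\ \ell m+\epsilon-k\ell n).\tag{3.1}$$

We prove (U). Suppose $m$ is even. Take a homogeneous $\psi_1\in\mathfrak g[[t]]$ of slope $1/m$ with $\psi_1(0)\in\mathcal O_m$, whose eigenvalues have distinct $n$-th powers apart from $0$. Then $\psi_1^n$ is as required. If $m$ is odd, place generic multiples of $C^n$ in the factors $\mathfrak{gl}_m$ of the Levi subalgebra, where $C$ is the companion matrix of $x^m-t$.

We prove (L). Let $L\subset V\otimes K$ be a $\psi$-stable lattice, self-dual if $V$ carries a form, and let $x$ be the induced operator on $L/tL$. Write $V\otimes K=V_1\oplus\ker\psi$ with $V_1=\operatorname{im}\psi$. Put $L_1=L\cap V_1$, and let $L_1'$ be the projection of $L$ to $V_1$.

The determinant of $\psi$ on $V_1$ has valuation $\ell n$. Hence $\psi^kL=\psi^kL_1'$ has colength $k\ell n-\dim(L_1'/L_1)$ in $L_1$. Since $L_1$ is a direct summand of $L$, we get
$$\operatorname{rank}x^k\geq\ell m-k\ell n+\dim(L_1'/L_1).$$

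If $\epsilon=1$, then $L_1'\neq L_1$. Indeed, $L_1'$ is the dual of $L_1$. If they were equal, the determinant of $\psi$ on $V_1$ would be a unit times the square of a Pfaffian, whereas $\ell n$ is odd.

So $\operatorname{rank}x^k$ is at least (3.1) for every $k$, which proves (L). ∎

## 4. Reduction of the problem for simply laced types

### 4.1. Gradings

In this subsection $G$ is arbitrary. Let $\lambda$ be a dominant cocharacter, with weight spaces $\mathfrak g_k$, and assume
$$\mathfrak g_k=0\quad\text{for }k>m.$$
Put $\mathfrak g_{\bar j}=\bigoplus_{k\equiv j\ (m)}\mathfrak g_k$, and let $G_{\bar0}$ be the connected group with Lie algebra $\mathfrak g_{\bar0}$. For $X\in\mathfrak g_{\bar j}$ with components $X_k\in\mathfrak g_k$, set
$$X\langle j\rangle=t^{j/m}\operatorname{Ad}(t^{-\lambda/m})X=\sum_iX_{j-im}\,t^i.$$
We embed $G_{\bar0}$ in $G(K)$ by $g\mapsto t^{-\lambda/m}g\,t^{\lambda/m}$.

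Let $0<n<m$, and let $X\in\mathfrak g_{\bar n}$ be regular semisimple. Then
$$X\langle n\rangle=X_n+X_{n-m}\,t$$
is homogeneous of slope $n/m$, and $X_n$ is one of its reductions.

**Lemma 4.1.** *We have $[X_n,\mathfrak g_{j-n}]=\mathfrak g_j$ for $j>n$. If $\mathfrak g_m=0$, this also holds for $j=n$.*

*Proof.* By duality, it suffices to show that $\operatorname{ad}X_n$ is injective on $\mathfrak g_{-j}$. Let $Y\in\mathfrak g_{-j}$ commute with $X_n$. Then $[X_{n-m},Y]\in\mathfrak g_{n-m-j}=0$, so $Y$ commutes with $X$. As $Y$ is nilpotent and $X$ is regular semisimple, $Y=0$. ∎

The centralizer of $X$ is a graded Cartan subalgebra $\mathfrak t=\bigoplus\mathfrak t_{\bar j}$. Since $\mathfrak g_0$ contains a Cartan subalgebra of $\mathfrak g_{\bar0}$, we may conjugate $X$ by $G_{\bar0}$ so that $\mathfrak t_{\bar0}\subset\mathfrak g_0$. Put $\mathfrak s_j=\mathfrak t_{\bar j}\langle j\rangle$. Then
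$$\mathfrak s_0=\mathfrak t_{\bar0},\qquad \mathfrak s_j\subset\mathfrak g_j+t\,\mathfrak g[t]\quad(j>0).\tag{4.1}$$

### 4.2. The basic representation

Now assume that $G$ is simply laced, and normalize the invariant form so that roots have square length $2$. Let $\mathbb V$ be the basic representation of $\hat{\mathfrak g}$, of level one, with vacuum vector $v_0$ and energy operator $L_0$. Set
$$D=L_0-\lambda/m.$$
Then $Dv_0=0$, and $[D,Y\langle j\rangle]=-\frac jm\,Y\langle j\rangle$ for $Y\in\mathfrak g_{\bar j}$. Since $\mathbb V=U(t^{-1}\mathfrak g[t^{-1}])v_0$ and $\mathfrak g_k=0$ for $k>m$, all eigenvalues of $D$ are nonnegative.

The next lemma is a form of the twisted vertex operator construction of Kac–Peterson [KP85] and Lepowsky [Lep85]. We include a proof.

**Lemma 4.2.** *If $v\in\mathbb V$ is killed by $\mathfrak s_j$ for all $j\geq0$, then $Dv=0$.*

*Proof.* Let $H\in\mathfrak t_{\bar j}$ and $H'\in\mathfrak t_{\bar j'}$. Since $([\lambda,H],H')=(\lambda,[H,H'])=0$, on $\mathbb V$ we have
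$$[H\langle j\rangle,H'\langle j'\rangle]=\sum_i i\,(H_{j-im},H'_{j'+im})=\tfrac jm\,(H,H')\,\delta_{j+j',0}.$$
For each $j$, let $\{H_a\}$ and $\{H^a\}$ be dual bases of $\mathfrak t_{\bar j}$ and $\mathfrak t_{-\bar j}$. Define
$$\Lambda=\tfrac12\sum_aH^a\langle0\rangle H_a\langle0\rangle+\sum_{j>0}\sum_aH^a\langle-j\rangle H_a\langle j\rangle.$$
Then $[\Lambda,H\langle j\rangle]=-\frac jmH\langle j\rangle$. Hence $\Lambda-D$ commutes with every $\mathfrak s_j$.

Consider the $G$-equivariant map
$$\pi:\mathfrak g\otimes\mathfrak g\to\mathbb V,\qquad x\otimes y\mapsto(xt^{-1})(yt^{-1})v_0.$$
Let $\Omega\in\mathfrak t\otimes\mathfrak t$ be the Casimir tensor of $\mathfrak t$. By the Frenkel–Kac construction [FK80], $\frac12\pi(\Omega)$ is the Sugawara vector $\omega$, which is $G$-invariant.

Write $\Omega=\sum_s\Omega^{(s)}$, where $\Omega^{(s)}$ has $\lambda$-weight $sm$. By equivariance, $\pi(\Omega^{(0)})=2\omega$ and $\pi(\Omega^{(s)})=0$ for $s\neq0$. Now expand
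$$\tfrac12\sum_{j\in\mathbb Z}\sum_a:\!H^a\langle-j\rangle H_a\langle j\rangle\!:$$
in powers of $t$, with the usual normal ordering. The terms coming from $\Omega^{(s)}$ form the Fourier coefficient of total $t$-degree $-s$ of the vertex operator of $\frac12\pi(\Omega^{(s)})$. The whole sum is therefore $L_0$.

This sum differs from $\Lambda$ only by the order of the factors in terms with $|j|\leq m$. Hence $\Lambda-L_0$ is a finite sum of commutators of degree zero, and
$$\Lambda-D=Y\langle0\rangle+c\qquad\text{with }Y\in\mathfrak g_{\bar0},\ c\in\mathbb C.$$
As this operator commutes with all $\mathfrak s_j$, we have $[Y,\mathfrak t]=0$. So $Y\in\mathfrak t_{\bar0}$.

By (4.1), the vector $v_0$ is killed by $\mathfrak s_j$ for $j\geq0$. Applying $\Lambda-D$ to $v_0$ gives $c=0$. Applying it to $v$ gives $Dv=0$. ∎

### 4.3. Reduction to a flag variety

**Theorem 4.3.** *Let $G$ be simply laced, and let $X$ be as in §4.1. For every $\mathcal O\in RT(X\langle n\rangle)$, there is a $G_{\bar0}$-conjugate $X'$ of $X$ with $X'_n\in\overline{\mathcal O}$. If $\mathfrak g_m=0$, then $X_n\in\overline{\mathcal O}$.*

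*Proof.* Put $\psi=X\langle n\rangle$, and let $S$ be its centralizer in $G_K$. Let $y_0$ be the base point of $\mathrm{Gr}_G$. The set
$$Z=\{gy_0:\ \operatorname{Ad}(g^{-1})\psi\in\overline{\mathcal O}+t\,\mathfrak g[[t]]\}$$
is nonempty, closed and stable under $S(K)$.

Let $T_0\subset G$ be the torus with Lie algebra $\mathfrak t_{\bar0}$, and put $S^+=\exp\prod_{j>0}\mathfrak s_j$. By (4.1), $S^+$ is a pro-unipotent subgroup of $G(\mathbb C[[t]])$. The group $T_0S^+\subset S(K)$ acts on each spherical Schubert variety through a connected commutative algebraic group. By Borel's theorem, it fixes a point $y\in Z$.

Let $M=Z_G(T_0)$. Then $y\in\mathrm{Gr}_G^{T_0}=\mathrm{Gr}_M$, and $S\subset M_K$. After translating by $S(K)$, we may assume by §2.3 that $y$ lies in the neutral component of $\mathrm{Gr}_M$. The point $y$ is still fixed, because $S(K)$ is commutative.

The neutral component of $\mathrm{Gr}_G$ embeds equivariantly in $\mathbb P(\mathbb V)$, with $y_0$ mapping to the line of $v_0$ [Kum02]. Let $v$ span the line corresponding to $y$. Then $v$ lies in the submodule generated by $v_0$ under the loop algebra of $[M,M]$, so $\mathfrak s_0v=0$. The group $S^+$ acts unipotently and preserves the line, so $\mathfrak s_jv=0$ for $j>0$. By Lemma 4.2, $Dv=0$.

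The affine simple roots have nonnegative degrees, namely $\alpha_i(\lambda)$ and $m-\theta(\lambda)$, where $\theta$ is the highest root. Thus the standard Iwahori subgroup lies in $P^+G_{\bar0}$, where $P^+$ has Lie algebra $\prod_{j>0}\mathfrak g_{\bar j}\langle j\rangle$.

By the Bruhat decomposition, up to a scalar $v=p\,g\,wv_0$, with $p\in P^+$, $g\in G_{\bar0}$, and $w$ in the affine Weyl group of minimal length modulo $W$. The element $g$ commutes with $D$, and $p-1$ strictly lowers its eigenvalues. Since $Dv=0$ and $D\geq0$, it follows that $Dwv_0=0$ and $v=g\,wv_0$.

Along a reduced expression of $w$, each reflection subtracts a positive multiple of a simple root from the weight. It therefore raises $D$ by a positive multiple of the degree of that root. So only roots of degree zero occur, and $wy_0\in G_{\bar0}y_0$.

We conclude that $y=g'y_0$ for some $g'\in G_{\bar0}$. The reduction of $\psi$ at $y$ is $X'_n$, where $X'=\operatorname{Ad}(g'^{-1})X$. This proves the first claim. If $\mathfrak g_m=0$, then $G_{\bar0}$ preserves $\mathfrak g_n$, so $X'_n$ is conjugate to $X_n$. ∎

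## 5. The minimal orbit for exceptional $G$

Throughout this section $1<n<m$. We use Bourbaki's numbering of simple roots, and the dimensions and closure relations of nilpotent orbits from [Car85, Chapter 13].

### 5.1. Even $\mathcal O_m$

Suppose that $\mathcal O_m$ is even. Take $e\in\mathcal O_m$ with $h$ dominant, and put $\lambda=h/2$. By [Spr74, §9] and the tables of [EKV13], the largest weight of $\lambda$ is $m-1$, and $e+F$ is regular semisimple for generic $F\in\mathfrak g_{1-m}$.

**Proposition 5.1.** *Theorem 1.1 holds if $G$ is exceptional and $\mathcal O_m$ is even.*

*Proof.* Let $\mathfrak t$ be the centralizer of $e+F$, and let $\zeta$ be a primitive $m$-th root of unity. The element $\lambda(\zeta)$ acts on $\mathfrak t$ as a regular element of $W$ of order $m$. No root vanishes on its eigenspace $\mathfrak t_{\bar1}$. By Galois conjugation, no root vanishes on $\mathfrak t_{\bar n}$. Choose a regular $X\in\mathfrak t_{\bar n}$.

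We claim that $X_n\in(\mathcal O_m)^{[n]}$. The space $\mathfrak t_{\bar0}$ lies in $\mathfrak g_0$, so it commutes with $e$ and $h$. Its dimension $f_m$ is the number of exponents of $W$ divisible by $m$ [Spr74, Theorem 4.2]. In each case of Appendix A, this equals the corank of the Bala–Carter Levi subalgebra of $\mathcal O_m$.

We may therefore take $\mathfrak m$ to be the centralizer of $\mathfrak t_{\bar0}$, and then $X_n\in\mathfrak m(h,2n)$. Lemma 4.1 gives $[X_n,\mathfrak g_0]=\mathfrak g_n$. Taking $\mathfrak t_{\bar0}$-invariants gives $[X_n,\mathfrak m(h,0)]=\mathfrak m(h,2n)$. This proves the claim, and hence (U).

In type $E$, statement (L) is now Theorem 4.3.

In types $G_2$ and $F_4$, we use that $X_n$ is generic in $\mathfrak g_n$. If $n=m-1$, then $X_n$ lies in the minimal orbit, and (L) holds because (2.1) excludes the zero orbit. Four cases remain, all in type $F_4$.

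| $\nu$ | $\lambda$ | generic element of $\mathfrak g_n$ | orbit | bound in (2.1) |
|---|---|---|---|---|
| $5/12$ | $(1,1,1,1)$ | $e_{1220}+e_{0122}+e_{1121}$ | $A_2+\tilde A_1$ | $32$ |
| $7/12$ | $(1,1,1,1)$ | $e_{1222}+e_{1231}$ | $A_1+\tilde A_1$ | $24$ |
| $3/8$ | $(1,1,0,1)$ | $e_{1220}+e_{0122}+e_{1121}$ | $A_2+\tilde A_1$ | $34$ |
| $5/8$ | $(1,1,0,1)$ | $e_{1232}$ | $\tilde A_1$ | $22$ |

In each row, the listed orbit is the least one whose dimension is at least the bound. This gives (L). ∎

### 5.2. Non-even $\mathcal O_m$

Eleven slopes remain. We construct their reductions by ramified base change. Let $\mathsf h$ be the Coxeter number, write $\theta=\sum a_\alpha\alpha$, and let $\mathfrak n$ be the sum of the positive root spaces.

**Lemma 5.2.** *Let $\gamma\in\mathfrak g[[t]]$ be homogeneous of slope $1/m_0$, with $\gamma(0)\in\mathfrak n$. Let $J$ be a set of simple roots, and put $N=\mathsf h-\sum_{\alpha\in J}a_\alpha$. Then the projection of $\gamma(0)$ to the standard Levi subalgebra of $J$ is a reduction of a homogeneous element of slope $N/m_0$.*

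*Proof.* Let $\mu$ be the cocharacter equal to $0$ on $J$ and to $1$ on the other simple roots. Its weights lie in $[1-N,N-1]$. Hence $\operatorname{Ad}(t^\mu)\gamma(t^N)$ lies in $\mathfrak g[[t]]$ and has the stated value at $t=0$. ∎

**Proposition 5.3.** *Theorem 1.1 holds if $G$ is exceptional and $\mathcal O_m$ is not even.*

*Proof.* In these cases $\mathcal O_m$ is regular in a Levi subalgebra whose simple factors are of type $A$. So §2.1 computes $(\mathcal O_m)^{[n]}$, as shown in the following table.

| $G$ | $\nu$ | $\mathcal O_m$ | $(\mathcal O_m)^{[n]}$ | $m_0$ | $J$ | bound in (2.1) |
|---|---|---|---|---|---|---|
| $F_4$ | $2/3$ | $\tilde A_2+A_1$ | $\tilde A_1$ | $12$ | $3$ | $20$ |
| $E_6$ | $2/3$ | $2A_2+A_1$ | $2A_1$ | $12$ | $3,5$ | $30$ |
| $E_7$ | $2/3$ | $2A_2+A_1$ | $2A_1$ | $18$ | $3,5$ | $48$ |
| $E_8$ | $2/3$ | $2A_2+2A_1$ | $2A_1$ | $30$ | $4,6$ | $88$ |
| $E_8$ | $2/5$ | $A_4+A_3$ | $A_2+3A_1$ | $30$ | $2,3,5,6,8$ | $152$ |
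| $E_8$ | $3/5$ | $A_4+A_3$ | $3A_1$ | $30$ | $2,3,5$ | $104$ |
| $E_8$ | $4/5$ | $A_4+A_3$ | $A_1$ | $30$ | $4$ | $56$ |
| $E_8$ | $3/4$ | $2A_3$ | $2A_1$ | $24$ | $2,3,5$ | $68$ |
| $E_8$ | $3/8$ | $A_7$ | $2A_2+A_1$ | $24$ | $1,2,3,5,6,7$ | $158$ |
| $E_8$ | $5/8$ | $A_7$ | $3A_1$ | $24$ | $2,3,5,7$ | $98$ |
| $E_8$ | $7/8$ | $A_7$ | $A_1$ | $24$ | $3,5$ | $38$ |

In each row, $(\mathcal O_m)^{[n]}$ is the least orbit whose dimension is at least the bound. This proves (L).

For (U), apply Lemma 5.2. In each row $N/m_0=\nu$. If $m_0=\mathsf h$, then $(\mathcal O_m)^{[n]}$ is the orbit of a regular nilpotent element of the Levi subalgebra of $J$, and (U) follows.

If $m_0=24$, choose $\gamma$ with $\gamma(0)$ in the subregular orbit $\mathcal O_{24}=E_8(a_1)$. This orbit is Richardson for every minimal parabolic subalgebra. We may thus assume that $\gamma(0)\in\mathfrak n$ has zero coefficient at $\alpha_5$. Its projection is then not regular in the simple factor containing $\alpha_5$. So it lies in the closure of the orbit of type $J\setminus\{5\}$, which is $(\mathcal O_m)^{[n]}$. ∎

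This completes the proof of Theorem 1.1.

## 6. Some consequences

### 6.1. Solutions on the trivial bundle

*Proof of Theorem 1.2.* Write $\nu=n/m$. The $\mathbb Z/m$-grading defined by $\rho^\vee$ has a regular semisimple element of degree $1$ [RLYG12]. By Galois conjugation, it also has one of degree $n$. Moving $\rho^\vee/m$ into the closed fundamental alcove gives $\lambda$ and $X$ as in §4.1.

By Theorems 2.2 and 4.3, after conjugating $X$ we may assume that
$$X_n\in\overline{\mathcal C^{\rm nil}}\subset\overline{\mathbb C^\times\mathcal C}.$$
Put $B=X_{n-m}$ and
$$U=\Big\{A\in\bigoplus_{k\leq n}\mathfrak g_k:\ A_n+B\text{ is regular semisimple}\Big\}.$$
By Lemma 4.1, the action map $G\times U\to\mathfrak g$ is submersive at $(1,X_n)$. Its image therefore meets $\mathbb C^\times\mathcal C$.

The operators $c^n\operatorname{Ad}\lambda(c)^{-1}$, for $c\in\mathbb C^\times$, preserve $U$ and rescale adjoint orbits by $c^n$. Hence $U$ contains an element $A\in\mathcal C$.

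The connection $\mathrm d+(A+Bt)\,\mathrm dt/t$ has residue $A$ at $0$. The gauge transformation $t^{\lambda/m}$ turns it into
$$\mathrm d+\big(t^{n/m}(A_n+B)+\text{lower powers of }t\big)\frac{\mathrm dt}{t}.$$
So it is isoclinic of slope $\nu$ at $\infty$. ∎

When $\mathfrak g_m=0$, the element $X$ can be any regular semisimple element of $\mathfrak g_{\bar n}$. In particular, $\mathrm d+(X_n+X_{n-m}t)\,\mathrm dt/t$ has the smallest possible nilpotent residue. For $n=1$, these are among the connections of Frenkel–Gross [FG09] and Chen [Che17].

### 6.2. Covering Barbasch–Vogan duality

Let $G$ be of type $E$, and identify nilpotent orbits of $\mathfrak g$ with those of its dual. The duality $d_{BV}^{(n)}$ of [GLLS] sends an orbit with neutral element $h$ to the annihilator variety of the simple highest weight module with parameter $h/2n$. For $n=1$ it is the Barbasch–Vogan duality $d_{BV}$.

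**Corollary 6.1.** *In type $E$, the least nilpotent residue $\mathcal O$ at slope $n/m<1$ satisfies*
$$d_{BV}(\mathcal O)=d_{BV}^{(n)}\big(d_{BV}^{(m)}(\mathcal O_{\rm reg})\big).$$

*Proof.* Compare Appendix A with [GLLS, Appendix A]. One finds $\mathcal O_m=d_{BV}^{(m)}(\mathcal O_{\rm reg})$ and $d_{BV}\big((\mathcal O_m)^{[n]}\big)=d_{BV}^{(n)}(\mathcal O_m)$. ∎

## Appendix A. Data of $(\mathcal O_m)^{[n]}$ for exceptional $G$

For even $\mathcal O_m$, Lemma 4.1 shows that $(\mathcal O_m)^{[n]}$ contains the Richardson orbit of the graded reductive subalgebra $\bigoplus_j\mathfrak g_{nj}$. So each entry can be computed from the weighted Dynkin diagram of $\mathcal O_m$.

For example, take $E_8$ and $\nu=3/20$. The spaces $\mathfrak g_0,\mathfrak g_3,\dots,\mathfrak g_{18}$ have dimensions $12,11,9,7,4,2,1$. The subalgebra is $\mathfrak{sl}_9$, with two blocks of size $2$ and five of size $1$. Its Richardson orbit has partition $(7,2)$, which gives $A_6+A_1$.

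The tables list all $n$ with $1<n<m$ prime to $m$. An asterisk means that $f_m=0$ and equality holds in (2.1), which is the numerical condition for rigidity in [JY].

**Type $G_2$.**

| $m$ | $\mathcal O_m$ | $n$: $(\mathcal O_m)^{[n]}$ |
|---|---|---|
| 6 | $G_2$ | 5: $A_1$ |
| 3 | $G_2(a_1)$ | 2\*: $A_1$ |
| 2 | $\tilde A_1$ | |

**Type $F_4$.**

| $m$ | $\mathcal O_m$ | $n$: $(\mathcal O_m)^{[n]}$ |
|---|---|---|
| 12 | $F_4$ | 5: $A_2+\tilde A_1$; 7: $A_1+\tilde A_1$; 11: $A_1$ |
| 8 | $F_4(a_1)$ | 3\*: $A_2+\tilde A_1$; 5\*: $\tilde A_1$; 7: $A_1$ |
| 6 | $F_4(a_2)$ | 5: $A_1$ |
| 4 | $F_4(a_3)$ | 3\*: $A_1$ |
| 3 | $\tilde A_2+A_1$ | 2: $\tilde A_1$ |
| 2 | $A_1+\tilde A_1$ | |

**Type $E_6$.**

| $m$ | $\mathcal O_m$ | $n$: $(\mathcal O_m)^{[n]}$ |
|---|---|---|
| 12 | $E_6$ | 5: $A_2+2A_1$; 7: $3A_1$; 11: $A_1$ |
| 9 | $E_6(a_1)$ | 2\*: $A_4+A_1$; 4\*: $A_2+A_1$; 5: $3A_1$; 7\*, 8: $A_1$ |
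| 8 | $D_5$ | 3: $A_2+2A_1$; 5: $2A_1$; 7: $A_1$ |
| 6 | $E_6(a_3)$ | 5: $A_1$ |
| 4 | $D_4(a_1)$ | 3: $A_1$ |
| 3 | $2A_2+A_1$ | 2: $2A_1$ |
| 2 | $3A_1$ | |

**Type $E_7$.**

| $m$ | $\mathcal O_m$ | $n$: $(\mathcal O_m)^{[n]}$ |
|---|---|---|
| 18 | $E_7$ | 5: $A_3+A_2+A_1$; 7\*: $A_2+3A_1$; 11: $(3A_1)'$; 13: $2A_1$; 17: $A_1$ |
| 14 | $E_7(a_1)$ | 3\*: $A_4+A_2$; 5: $2A_2+A_1$; 9\*: $2A_1$; 11\*, 13: $A_1$ |
| 9 | $E_6(a_1)$ | 2: $A_4+A_1$; 4: $A_2+A_1$; 5: $(3A_1)'$; 7, 8: $A_1$ |
| 7 | $A_6$ | 2: $A_3+A_2$; 3: $A_2+2A_1$; 4: $(3A_1)'$; 5: $2A_1$; 6: $A_1$ |
| 6 | $E_7(a_5)$ | 5: $A_1$ |
| 3 | $2A_2+A_1$ | 2: $2A_1$ |
| 2 | $4A_1$ | |

**Type $E_8$.**

| $m$ | $\mathcal O_m$ | $n$: $(\mathcal O_m)^{[n]}$ |
|---|---|---|
| 30 | $E_8$ | 7: $A_4+A_2+A_1$; 11: $2A_2+2A_1$; 13: $A_2+3A_1$; 17: $4A_1$; 19: $3A_1$; 23: $2A_1$; 29: $A_1$ |
| 24 | $E_8(a_1)$ | 5: $A_4+A_3$; 7: $A_3+A_2+A_1$; 11: $A_2+2A_1$; 13: $4A_1$; 17: $2A_1$; 19\*, 23: $A_1$ |
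| 20 | $E_8(a_2)$ | 3\*: $A_6+A_1$; 7: $2A_2+2A_1$; 9: $A_2+2A_1$; 11: $4A_1$; 13\*: $2A_1$; 17, 19: $A_1$ |
| 15 | $E_8(a_4)$ | 2\*: $D_7(a_2)$; 4\*: $D_4(a_1)+A_2$; 7\*: $A_2+A_1$; 8: $4A_1$; 11: $2A_1$; 13, 14: $A_1$ |
| 12 | $E_8(a_5)$ | 5: $A_2+3A_1$; 7: $3A_1$; 11: $A_1$ |
| 10 | $E_8(a_6)$ | 3\*: $D_4(a_1)+A_1$; 7: $2A_1$; 9: $A_1$ |
| 8 | $A_7$ | 3: $2A_2+A_1$; 5: $3A_1$; 7: $A_1$ |
| 6 | $E_8(a_7)$ | 5: $A_1$ |
| 5 | $A_4+A_3$ | 2: $A_2+3A_1$; 3: $3A_1$; 4: $A_1$ |
| 4 | $2A_3$ | 3: $2A_1$ |
| 3 | $2A_2+2A_1$ | 2: $2A_1$ |
| 2 | $4A_1$ | |

## References

[Bez96] R. Bezrukavnikov, *The dimension of the fixed point set on affine flag manifolds*, Math. Res. Lett. 3 (1996).

[Car85] R. Carter, *Finite groups of Lie type: conjugacy classes and complex characters*, Wiley, 1985.

[Che17] T.-H. Chen, *Vinberg's θ-groups and rigid connections*, Int. Math. Res. Not. (2017).

[EKV13] A. Elashvili, V. Kac and E. Vinberg, *Cyclic elements in semisimple Lie algebras*, Transform. Groups 18 (2013).

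[FG09] E. Frenkel and B. Gross, *A rigid irregular connection on the projective line*, Ann. of Math. 170 (2009).

[FK80] I. Frenkel and V. Kac, *Basic representations of affine Lie algebras and dual resonance models*, Invent. Math. 62 (1980).

[GLLS] F. Gao, B. Liu, C.-H. Lo and F. Shahidi, *Covering Barbasch–Vogan duality and wavefront sets of genuine representations*, arXiv:2511.14750.

[JY] K. Jakob and Z. Yun, *A Deligne–Simpson problem for irregular $G$-connections over $\mathbb P^1$*, preprint, 2023.

[KL88] D. Kazhdan and G. Lusztig, *Fixed point varieties on affine flag manifolds*, Israel J. Math. 62 (1988).

[KLMNS22] M. Kulkarni, N. Livesay, J. Matherne, B. Nguyen and D. Sage, *The Deligne–Simpson problem for connections on $\mathbb G_m$ with a maximally ramified singularity*, Adv. Math. 408 (2022).

[KP85] V. Kac and D. Peterson, *112 constructions of the basic representation of the loop group of $E_8$*, Symposium on anomalies, geometry, topology, World Scientific, 1985.

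[Kum02] S. Kumar, *Kac–Moody groups, their flag varieties and representation theory*, Birkhäuser, 2002.

[KW] M. Kamgarpour and B. Whitbread, preprint on braid varieties and the isoclinic Deligne–Simpson problem (cited from memory; not used in the proofs).

[Lep85] J. Lepowsky, *Calculus of twisted vertex operators*, Proc. Nat. Acad. Sci. USA 82 (1985).

[Lus11] G. Lusztig, *From conjugacy classes in the Weyl group to unipotent classes*, Represent. Theory 15 (2011).

[PR08] G. Pappas and M. Rapoport, *Twisted loop groups and their affine flag varieties*, Adv. Math. 219 (2008).

[RLYG12] M. Reeder, P. Levy, J.-K. Yu and B. Gross, *Gradings of positive rank on simple Lie algebras*, Transform. Groups 17 (2012).

[Spr74] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).

[Yun21] Z. Yun, *Minimal reduction type and the Kazhdan–Lusztig map*, Indag. Math. 32 (2021).

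[Yun25] Z. Yun, *Minimal reduction type and affine Springer fibers*, preprint, 2025.
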